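# HIGH-ORDER ASYMPTOTICS OF POLYHARMONIC BERGMAN KERNELS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine the scaling limit, as $k\to\infty$, of the Bergman kernel of the equation $\Delta^kv=0$ on an arbitrary bounded open set in $\mathbf R^n$. The limit is a Paley–Wiener kernel, whose spectrum is given explicitly by the balls inscribed in the set. No symmetry, convexity or regularity is assumed. This is a counterpart of Tian's theorem for the holomorphic Bergman kernel, and it yields the limits of the Berezin transform, of the Bergman metric and of the spectra of Toeplitz operators. For domains with $C^2$ boundary we also find the scaling limit at every boundary point. It is a superposition of Bessel kernels and, unlike the boundary singularity for fixed $k$, is not determined by the jet of the boundary.

## 1. INTRODUCTION

There are two basic asymptotic results for the holomorphic Bergman kernel. Fefferman's theorem [9] describes its singularity at a strictly pseudoconvex boundary. The theorem of Tian [14], refined by Catlin [5] and Zelditch [15], describes its behaviour when the weight is raised to a high power. The second result underlies Berezin quantization.

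For harmonic functions, an analogue of the first result was obtained by Engliš [7] on all smoothly bounded domains. In §7.6 of that paper he asks about the second, and notes that it is understood only in special situations. The subsequent papers [8] and [4] treat symmetric weights on the ball and the half-space. For polyanalytic functions of fixed order, high powers of the weight were studied by Haimi and Hedenmalm [10].

We show here that a complete answer at leading order is possible, on every domain, if one raises the *operator* rather than the weight to a high power. Let $\Omega\subset\mathbf R^n$, $n\ge2$, be open. Denote by $H_k(x,y)$ the reproducing kernel of
$$L^2_k(\Omega):=\{v\in L^2(\Omega):\ \Delta^kv=0\},$$
and by $\Pi_k$ the orthogonal projection of $L^2(\mathbf R^n)$ onto this space, functions on $\Omega$ being extended by zero. Thus $H_1$ is the kernel studied in [7]. Throughout the paper,
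$$m:=2k.$$

Let $d(x)=\operatorname{dist}(x,\mathbf R^n\setminus\Omega)$. For $x\in\Omega$ and $\omega\in\mathbf S^{n-1}$, put
$$\rho(x,\omega)^2:=\sup_{t\in\mathbf R}\,[d(x+t\omega)^2-t^2],\qquad \Sigma_x:=\{0\}\cup\{r\omega:\ r>0,\ r\rho(x,\omega)\le1\}.\tag{1}$$
To interpret this, attach to $(x,\xi)$ the closed $(n-1)$-dimensional disc with centre $x$, normal $\xi$ and radius $1/|\xi|$. Then $\xi\in\Sigma_x$ exactly when this disc lies in no open ball contained in $\Omega$.

**Theorem 1.** *Let $\Omega\subset\mathbf R^n$ be any bounded open set. Then*
$$\lim_{k\to\infty}m^{-n}H_k\Big(x+\frac Xm,\,x+\frac Ym\Big)=\frac1{(2\pi)^n}\int_{\Sigma_x}e^{i(X-Y)\cdot\xi}\,d\xi,\tag{2}$$
*locally uniformly in $(x,X,Y)\in\Omega\times\mathbf R^n\times\mathbf R^n$, together with all derivatives in $X,Y$. In particular,*
$$m^{-n}H_k(x,x)\to\mu(x):=\frac1{n(2\pi)^n}\int_{\mathbf S^{n-1}}\frac{d\omega}{\rho(x,\omega)^n}.\tag{3}$$

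For the unit ball, for instance, $\Sigma_x=\{\xi:(1-|x|^2)|\xi|^2\le1+2|x\wedge\xi|\}$.

Now suppose that $\partial\Omega$ is $C^2$, and fix a boundary point. Choose Cartesian coordinates in which this point is the origin and $\Omega$ is locally given by
$$x_n>\tfrac12A(x')+o(|x'|^2),$$
so that $A$ is the second fundamental form. Let $R$ be the radius of the largest ball in $\Omega$ with the origin on its boundary, and define
$$\psi(\eta):=\max_{\theta\in\mathbf R^{n-1},\,|\theta|\le1}\Big[\eta\cdot\theta+\frac{A(\theta)}2+\frac{1-|\theta|^2}{2R}\Big].\tag{4}$$
The relevant scaling is the unitary operator
$$S_mv(X,Z):=m^{-(n+1)/2}\,v(X/m,Z/m^2),\qquad(X,Z)\in\mathbf R^{n-1}\times\mathbf R.$$
We use $s=Z-\frac12A(X)$ as the normal coordinate.

**Theorem 2.** *Let $\Omega\subset\mathbf R^n$ be bounded with $C^2$ boundary. Then $S_m\Pi_kS_m^{-1}$ converges strongly on $L^2(\mathbf R^n)$ to the orthogonal projection whose kernel at the points $(X,s)$, $(Y,t)$ is*
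$$\frac{\mathbf 1_{s,t>0}}{(2\pi)^{n-1}}\int_{\mathbf R^{n-1}}e^{i(X-Y)\cdot\eta}\int_0^{\psi(\eta)}J_0(2\sqrt{\lambda s})\,J_0(2\sqrt{\lambda t})\,d\lambda\,d\eta.\tag{5}$$
*In particular, the rescaled kernels $m^{-n-1}H_k$ converge to (5) as distributions.*

For fixed order, the boundary singularity depends only on the jet of $\partial\Omega$ (cf. [7], §7.7). Theorem 2 shows that in the limit only the second fundamental form survives from this jet, and that exactly one global quantity, the radius $R$, enters.

The symbolic calculus used in [7] is not uniform in the order of the operator, so we compare $\Omega$ with model domains instead. Inscribed balls give the upper bound in Theorem 1. For the lower bound the model is $\mathbf R^n$ with two points removed. We do not compute its kernel. We show that the upper bound, integrated over phase space, agrees exactly with a count of dimensions, and must therefore be attained. Combining a local upper bound with a dimension count is an idea we take from Berman's work [2] on holomorphic sections. The use of monotonicity to prove universality of reproducing kernels is due to Lubinsky [12]. Maximal inscribed balls play a similar organizing role in the Möbius geometry of Kulkarni and Pinkall [11].

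Section 2 collects facts about rotation invariant domains. The two bounds are proved in Sections 3 and 4, Theorem 1 in Section 5, and Theorem 2 in Section 6. Section 7 gives consequences and open problems.

NOTATION. We write $D=-i\partial$. A symmetric matrix $M$ is identified with its quadratic form $M(\cdot)$. The Hilbert–Schmidt norm is $\|\cdot\|_{HS}$, and $\beta_j$ is the volume of the unit ball in $\mathbf R^j$. Given a convergent sequence $x_m\to x$ and a function $\varphi$ with $\hat\varphi\in C_c^\infty(\mathbf R^n)$, we call
$$\varphi_m:=m^{n/2}\varphi(m(\,\cdot-x_m))$$
a *wave packet at $x$*, with *spectrum* $\operatorname{supp}\hat\varphi$.

## 2. ROTATION INVARIANT DOMAINS

**2.1 Müntz spaces.** Let $\lambda_1,\dots,\lambda_N>0$. Let $P$ be the projection of $L^2(\mathbf R)$ onto the span of the functions $\mathbf 1_+e^{-\lambda_j\tau}$. Here $\mathbf 1_\pm$ is the indicator of $\pm\tau>0$, and repeated exponents contribute powers of $\tau$. Under the Laplace transform, the range of $P$ becomes $H^2\ominus BH^2$, where
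$$B(p)=\prod_j\frac{p-\lambda_j}{p+\lambda_j}.$$
Writing $B$ also for the unitary operator $B(\partial_\tau)$, we thus have
$$P=\mathbf 1_+-B\mathbf 1_+B^*,\qquad \|Pf\|=\|\mathbf 1_-B^*\mathbf 1_+f\|.\tag{6}$$

We recall two classical facts (see [3]). First, the functions $e_j$ with Laplace transforms
$$\frac{\sqrt{2\lambda_j}}{p+\lambda_j}\prod_{i<j}\frac{p-\lambda_i}{p+\lambda_i}$$
form an orthonormal basis of $\operatorname{Ran}P$. Second, if the exponents are distinct, the coefficient of $e^{-\lambda_j\tau}$ is a functional on $\operatorname{Ran}P$ of norm
$$\sqrt{2\lambda_j}\prod_{i\ne j}\frac{\lambda_i+\lambda_j}{|\lambda_i-\lambda_j|}.\tag{7}$$

Suppose that all $\lambda_j\ge\lambda_0$. On the line $\operatorname{Re}p=-\lambda_0/2$ each Blaschke factor has modulus at most 3. Plancherel's theorem gives $\int e^{\lambda_0\tau}|e_j|^2\le2\cdot9^N$, whence
$$\operatorname{Tr}(\mathbf 1_{\tau>T}P)\le2N\,9^Ne^{-\lambda_0T}.\tag{8}$$

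**2.2 Separation of variables.** Let $Y_l$ be a spherical harmonic of degree $l$. The solutions of $\Delta^k(f(r)Y_l)=0$ are spanned by
$$f=r^{l+2j}\quad\text{and}\quad f=r^{2-n-l+2j},\qquad0\le j<k,$$
with a logarithm when two exponents coincide. Multiply by $r^{n/2}$, and put $\tau=-\log r$ inside the unit sphere and $\tau=\log r$ outside. Then $L^2_k$ becomes an orthogonal sum of Müntz spaces, one for each element of an orthonormal basis of spherical harmonics. The exponents are the positive numbers in the following lists, where $0\le j<k$:
$$\begin{aligned}
&\text{ball:}&&l+2j+\tfrac n2;\\
&\text{punctured ball:}&&l+2j+\tfrac n2\ \text{ and }\ 2-\tfrac n2-l+2j;\\
&\text{exterior of the ball:}&&l-2j-2+\tfrac n2.
\end{aligned}\tag{9}$$

**Lemma 3.** *For any open set $\Omega\ne\mathbf R^n$ and any $v\in L^2_k(\Omega)$,*
$$|\partial^\alpha v(x)|\le C_\alpha\,(m/d(x))^{n/2+|\alpha|}\,\|v\|.$$

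*Proof.* It suffices to consider the centre of the unit ball. Only the coefficients with $l+2j=|\alpha|$ contribute, and for them $\lambda_j=|\alpha|+n/2$. In (7), the factors with $i<j$ are bounded in terms of $\alpha$. The others have product at most $\prod_{i=1}^k(1+\lambda_j/i)\le Ck^{\lambda_j}$. $\square$

We shall also use the following standard fact ([13], §VIII.7). If selfadjoint operators $L_m$ converge to $L$ on a common core, then $g(L_m)\to g(L)$ strongly for every bounded continuous $g$. The same proof applies when the underlying Hilbert spaces are identified only asymptotically, through their values on test functions.

## 3. INSCRIBED BALLS

In this section $\Omega\ne\mathbf R^n$ is any open set, possibly unbounded. We allow $\rho=\infty$ in (1).

**Proposition 4.** *Let $x\in\Omega$ and $\xi_0\notin\Sigma_x$. Then $\|\Pi_k\varphi_m\|\to0$ for every wave packet at $x$ with spectrum in a sufficiently small neighbourhood of $\xi_0$.*

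*Proof.* Put $\omega=\xi_0/|\xi_0|$. There is $t$ with $t^2+|\xi_0|^{-2}<d(x+t\omega)^2$, and by continuity we may take $t\ne0$. After a translation and a dilation, $\Omega$ contains the unit ball, $x\neq0$ is parallel to $\xi_0$, and
$$|x|^2+|\xi_0|^{-2}<1.\tag{10}$$
Restriction maps $L^2_k(\Omega)$ contractively into $L^2_k$ of the ball, and the norm of $\varphi_m$ outside the ball tends to zero. We may therefore assume that $\Omega$ is the unit ball.

Let $B_l$ be the Blaschke product for the first line of (9). Write $\overline{B_l(im\sigma)}=e^{im\vartheta(\sigma)}$. Then
$$\vartheta'(\sigma)=\sum_{j<k}\frac{2\lambda_j}{\lambda_j^2+m^2\sigma^2}=\frac12\log\frac{(1+l/m)^2+\sigma^2}{(l/m)^2+\sigma^2}+O(1/m).$$
This holds uniformly for $l/m$ bounded and $\sigma$ in compact subsets of $\mathbf R\setminus\{0\}$. All higher derivatives of $\vartheta$ are uniformly bounded there.

Put $\sigma_0=-x\cdot\xi_0$. Inequality (10) says that $\frac12\log(1+\sigma_0^{-2})<-\log|x|$. Choose $\tau_0$ strictly between these two numbers. Let $\chi$ be a product of smooth cutoffs, equal to 1 near $(\sigma_0,0)$, such that $\vartheta'\le\tau_0-c$ whenever $(\sigma,l/m)\in\operatorname{supp}\chi$ and $m$ is large. Here $c>0$.

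The operator $B_l^*\chi(D_\tau/m,l/m)$ has kernel
$$\frac m{2\pi}\int e^{im[\sigma(\tau-\tau')+\vartheta(\sigma)]}\chi(\sigma,l/m)\,d\sigma.$$
For $\tau<0$ and $\tau'>\tau_0$, the derivative of the phase has modulus at least $c+|\tau|+\tau'-\tau_0$. Integration by parts shows that
$$\|\mathbf 1_-B_l^*\,\chi(D_\tau/m,l/m)\,\mathbf 1_{\tau>\tau_0}\|\to0\tag{11}$$
uniformly in $l$.

Regard $l$ as an operator. After rescaling by $m$ about $x_m$, the operators $D_\tau/m$ and $l(l+n-2)/m^2$ converge on the Schwartz space to $-x\cdot D$ and $|x\wedge D|^2$. These have symbols $\sigma_0$ and $0$ at $\xi_0$. So if the spectrum of $\varphi_m$ is close to $\xi_0$, then
$$\varphi_m=\chi(D_\tau/m,l/m)\,\mathbf 1_{\tau>\tau_0}\varphi_m+o(1)$$
in $L^2$. Also $\mathbf 1_+\varphi_m=\varphi_m+o(1)$. Now apply (6) and (11). $\square$

Denote the right-hand side of (2) by $P_x(X,Y)$. It is the kernel of the projection $P_x=\mathbf 1_{\Sigma_x}(D)$, and it is smooth because $\Sigma_x\subset\{|\xi|\le1/d(x)\}$.

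**Corollary 5.** *Let $K_k$ be the reproducing kernels of any closed subspaces of $L^2_k(\Omega)$, and let $x_m\to x\in\Omega$. Then the kernels*
$$m^{-n}K_k(x_m+X/m,\,x_m+Y/m)$$
*are precompact in $C^\infty$ on bounded sets. For every limit $T$, the kernel $P_x-T$ is positive semidefinite.*

*Proof.* Compactness follows from Lemma 3. The rescaled kernels are kernels of orthogonal projections, so $T$ defines an operator with $0\le T\le I$. By Proposition 4 and a partition of unity, $T$ vanishes on $\operatorname{Ker}P_x$. Hence $T\le P_x$. $\square$

## 4. THE TWICE PUNCTURED SPACE

Let $a\ne b$. Write $\rho^{ab}$ and $\Sigma^{ab}_x$ for the objects (1) belonging to $\mathbf R^n\setminus\{a,b\}$. In the proofs we assume, by scaling, that $|a-b|=1$.

**4.1 The volume of phase space.** Put $h_a=(a-x)\cdot\omega$, and define $h_b$ likewise. Then
$$\rho^{ab}(x,\omega)^2=\sup_t\,\min\{|a-x|^2-2th_a,\ |b-x|^2-2th_b\}.$$
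This is infinite if $h_ah_b>0$. If $h_ah_b<0$, let $\theta\in(0,1)$ solve $(1-\theta)h_a+\theta h_b=0$, and put $z=(1-\theta)a+\theta b$. Then
$$\rho^{ab}(x,\omega)^2=(1-\theta)|a-x|^2+\theta|b-x|^2=|x-z|^2+\theta(1-\theta)|a-b|^2.\tag{12}$$

**Lemma 6.** $\displaystyle\frac1{(2\pi)^n}\int_{\mathbf R^n}|\Sigma_x^{ab}|\,dx=\frac1{n!}$.

*Proof.* Fix $\xi=r\omega$, and write $x=z+y$ with $y\perp\omega$. Then $dx=|(b-a)\cdot\omega|\,d\theta\,dy$. By (12), $\xi\in\Sigma^{ab}_x$ means that $|y|^2\le r^{-2}-\theta(1-\theta)$. The integral therefore equals
$$\beta_{n-1}\int_{\mathbf S^{n-1}}|(b-a)\cdot\omega|\,d\omega\int_0^1\!\!\int_0^\infty\big(1-\theta(1-\theta)r^2\big)_+^{(n-1)/2}dr\,d\theta.$$
The integral over the sphere is $2\beta_{n-1}$, and the double integral is $\pi\beta_n/(2\beta_{n-1})$. The result is $\pi\beta_n\beta_{n-1}$, which equals $(2\pi)^n/n!$ by the duplication formula. $\square$

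**4.2 A count of dimensions.** For $m\ge n$, let $\mathcal V_k$ consist of all $v$ with
$$\hat v(\xi)=|\xi|^{-m}\big(p(\xi)e^{-ia\cdot\xi}+q(\xi)e^{-ib\cdot\xi}\big),$$
where $p,q$ are polynomials of degree at most $m-n$ and the bracket is $O(|\xi|^m)$ at the origin. Such $v$ belong to $L^2(\mathbf R^n)$, and $\Delta^kv$ is supported in $\{a,b\}$. Counting coefficients and conditions gives
$$\dim\mathcal V_k\ge2\binom mn-\binom{m+n-1}n=\frac{m^n}{n!}+O(m^{n-1}).\tag{13}$$
Let $Q_k$ be the projection onto $\mathcal V_k$, and $K_k$ its kernel. Before comparing (13) with Lemma 6, we must show that no mass escapes to $a$, $b$ or $\infty$.

**Lemma 7.** *For each $\epsilon\in(0,1)$ there is a compact set $F\subset\mathbf R^n\setminus\{a,b\}$ such that*
$$\limsup_{k\to\infty}\,m^{-n}\int_{\mathbf R^n\setminus F}K_k(x,x)\,dx\le C_n\epsilon.$$

*Proof.* Near $a$, the function $K_k(x,x)$ is bounded by the corresponding function for $L^2_k$ of the punctured unit ball about $a$. The same holds near $b$, and near $\infty$ with the exterior of a fixed ball. So it suffices to estimate the trace over $\{\tau>T\}$ for the last two lines of (9).

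For each $l$ there are at most $m$ exponents. At most $\epsilon m+2$ of them are smaller than $\epsilon m$, and this happens only for $l\le2m$. There are $O(m^{n-1})$ spherical harmonics of degree at most $2m$. Deleting these small exponents therefore changes the projection by a projection of rank at most $C\epsilon m^n+O(m^{n-1})$.

The remaining exponents are at least $\max(\epsilon m,l-m)\ge\epsilon(m+l)/3$. Take $T=12/\epsilon$. By (8), their contribution is at most
$$C\sum_l(1+l)^{n-2}\,m\,9^me^{-4(m+l)},$$
which tends to zero. $\square$

**Proposition 8.** *Let $\chi_1\in C_c^\infty(\mathbf R^n\setminus\{a,b\})$ and $\chi_2\in C_c^\infty(\mathbf R^n)$ be real, with $\operatorname{supp}\chi_2\subset\Sigma_x^{ab}$ for all $x\in\operatorname{supp}\chi_1$. Then*
$$\|(I-Q_k)\,\chi_1\,\chi_2(D/m)\|_{HS}^2=o(m^n).$$

*Proof.* Let $P_x$ refer to $\Sigma^{ab}_x$, and put $f_k(x)=m^{-n}K_k(x,x)$. By Lemma 3 these functions are locally uniformly bounded off $\{a,b\}$. By Corollary 5, $\limsup f_k(x)\le P_x(0,0)$. So the positive part of $f_k(x)-P_x(0,0)$ tends to zero in $L^1_{\rm loc}$.

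On the other hand, (13) and Lemmas 6 and 7 give
$$\liminf\int_Ff_k\,dx\ge\frac1{n!}-C\epsilon\ge\int_FP_x(0,0)\,dx-C\epsilon,$$
and this persists if $F$ is enlarged. Hence $f_k(x)\to P_x(0,0)$ in $L^1_{\rm loc}$.

Any subsequence thus has a further subsequence which converges almost everywhere. At a point $x$ of convergence, every limit $T$ in Corollary 5 satisfies $(P_x-T)(0,0)=0$. By the Cauchy–Schwarz inequality, $(P_x-T)(0,Y)=0$ for all $Y$. Therefore
$$m^{-n}K_k(x,x+Y/m)\to P_x(0,Y).$$

Let $\kappa$ be the inverse Fourier transform of $\chi_2^2$. By Lemma 3 and dominated convergence,
$$\begin{aligned}
m^{-n}\|Q_k\chi_1\chi_2(D/m)\|^2_{HS}&=\iint m^{-n}K_k\Big(x,x+\frac Ym\Big)\chi_1(x)\chi_1\Big(x+\frac Ym\Big)\kappa(Y)\,dY\,dx\\
&\to(2\pi)^{-n}\int\chi_1(x)^2\int_{\Sigma^{ab}_x}\chi_2(\xi)^2\,d\xi\,dx.
\end{aligned}$$
By the hypothesis on the supports, this limit equals $m^{-n}\|\chi_1\chi_2(D/m)\|_{HS}^2$. $\square$

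## 5. THE INTERIOR LIMIT

Now let $\Omega$ be bounded. Proposition 8 is a statement on average. To pass to individual wave packets, we move them in phase space at a small cost in the order $k$. Consider the increasing family of spaces
$$\mathcal E_j:=\{v\in L^2(\mathbf R^n):\ \Delta^jv=0\text{ in }\Omega\}.$$
Note that $\mathcal V_j\subset\mathcal E_j$ whenever $a,b\notin\Omega$.

**Lemma 9.** *There is $C=C(\Omega)$ with the following property. For fixed $\delta>0$, the unitary operators*
$$e^{imy\cdot x}\quad(|y|\le\delta),\qquad\exp(imtD_iD_{i'}/|D|^2)\quad(|t|\le\delta)$$
*map the unit ball of $\mathcal E_j$ to within $o(1)$ of $\mathcal E_{j+\lceil C\delta m\rceil}$ as $m\to\infty$, uniformly in $j,y,t$.*

*Proof.* Multiplication by a coordinate takes solutions of $\Delta^jv=0$ to solutions of $\Delta^{j+1}v=0$. The contraction $D_iD_{i'}/|D|^2$ maps $\mathcal E_j$ into $\mathcal E_{j+1}$, since
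$$\Delta^{j+1}D_iD_{i'}|D|^{-2}v=\partial_i\partial_{i'}\Delta^jv.$$
Replace each exponential by its Taylor polynomial of degree $N=\lceil C\delta m\rceil$. For the first operator, do this on $\Omega$ only. The error has norm at most $(C_0\delta m)^{N+1}/(N+1)!$, where $C_0=1+\sup_\Omega|x|$. This tends to zero if $C=3C_0$. $\square$

Call $\xi=r\omega\ne0$ *blocked at $x$* if there are $a,b\notin\Omega$ with $h_ah_b<0$ and $r\rho^{ab}(x,\omega)<1$. By (12), this is an open condition on $(x,\xi)$, with $a,b$ fixed.

**Proposition 10.** *Let $\xi_0$ be blocked at $x\in\Omega$. Then $\|\varphi_m-\Pi_k\varphi_m\|\to0$ for every wave packet at $x$ with spectrum in a sufficiently small neighbourhood of $\xi_0$.*

*Proof.* Choose $\epsilon>0$ so that $\xi_0/(1-\epsilon)$ is blocked by the same points $a,b$. Put $k'=\lfloor(1-\epsilon)k\rfloor$. By Proposition 8, applied with $k'$ and a slightly larger frequency cutoff, there are cutoffs $\chi_1$ and $\chi_2$, equal to 1 near $x$ and $\xi_0$ respectively, such that
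$$E_m:=(I-Q_{k'})\chi_1\chi_2(D/m)\quad\text{satisfies}\quad\|E_m\|^2_{HS}=o(m^n).\tag{14}$$

Let $\delta>0$ be small. Take $y$ with $|y|\le\delta$, not parallel to $\xi_0$. The gradients at $\xi_0$ of the functions $\xi_i\xi_{i'}/|\xi|^2$ span $\xi_0^\perp$. The gradients of their translates $(\xi+y)_i(\xi+y)_{i'}/|\xi+y|^2$ span $(\xi_0+y)^\perp$. We can therefore select $n$ functions from these two families to form a map $g=(g_1,\dots,g_n)$ which is a diffeomorphism near $\xi_0$. Put
$$U_t=\exp\big(im\,t\cdot g(D/m)\big),\qquad t\in\mathbf R^n,\ |t|\le\delta.$$
Conjugation by $e^{imy\cdot x}$ translates $D/m$ by $y$. So $U_t$ is a product of at most $3n$ operators from Lemma 9. If $\delta$ was chosen small in terms of $\epsilon$, then $U_t$ maps bounded subsets of $\mathcal E_{k'}$ to within $o(1)$ of $\mathcal E_k$.

Let the spectrum of $\varphi_m$ lie where $g$ is a diffeomorphism and $\chi_2=1$. By nonstationary phase, $U_t^{-1}\varphi_m$ concentrates within distance $O(|t|)$ of $x$. Hence there is $\delta'\in(0,\delta]$ such that
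$$U_t^{-1}\varphi_m=\chi_1\chi_2(D/m)U_t^{-1}\varphi_m+o(1)\tag{15}$$
uniformly for $|t|\le\delta'$. Also, the change of variables $\xi\mapsto g(\xi)$ and Plancherel's theorem give
$$\int|\langle v,U_t^{-1}\varphi_m\rangle|^2\,dt\le Cm^{-n}\|v\|^2\qquad\text{for all }v\in L^2(\mathbf R^n).$$
Apply this to $v=E_m^*e$ and sum over an orthonormal basis $\{e\}$. By (14),
$$\int_{|t|\le\delta'}\|E_mU_t^{-1}\varphi_m\|^2\,dt\le Cm^{-n}\|E_m\|_{HS}^2\to0.$$

In view of (15), there are thus $t_m$ with $\operatorname{dist}(U_{t_m}^{-1}\varphi_m,\mathcal E_{k'})\to0$. Applying $U_{t_m}$, we get $\operatorname{dist}(\varphi_m,\mathcal E_k)\to0$. Since the norm of $\varphi_m$ outside $\Omega$ tends to zero, the assertion follows. $\square$

**Lemma 11.** *For each $x\in\Omega$, almost every $\xi\in\Sigma_x$ is blocked at $x$.*

*Proof.* Let $K$ be a countable dense subset of $\mathbf R^n\setminus\Omega$. Almost every $\xi=r\omega\in\Sigma_x$ satisfies $r\rho(x,\omega)<1$ and $h_a\ne0$ for all $a\in K$. For such $\xi$, formula (1) shows that the open half-lines
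$$I_a=\{t:\ |a-x|^2-2th_a<r^{-2}\},\qquad a\in K,$$
cover $\mathbf R$. Both signs of $h_a$ occur, because $\Omega$ is bounded. As $\mathbf R$ is connected, there are $a,b$ with $h_ah_b<0$ and $I_a\cap I_b\neq\emptyset$. At a common point $t$, average the two inequalities with the weights $1-\theta$ and $\theta$ from (12). This gives $\rho^{ab}(x,\omega)<1/r$. $\square$

*Proof of Theorem 1.* Let $x_m\to x\in\Omega$, and let $T$ be a limit of the rescaled kernels $H_k$, as in Corollary 5. Then $0\le T\le P_x$. By Proposition 10 and Lemma 11, $T$ is the identity on a dense subspace of $\operatorname{Ran}P_x$. Hence $T=P_x$.

The supremum in (1) may be restricted to $|t|\le\operatorname{diam}\Omega$. So $\rho$ is continuous, and $P_x$ depends continuously on $x$. Since the sequence $x_m$ was arbitrary, the convergence is locally uniform. $\square$

## 6. THE BOUNDARY LIMIT

Under the scaling $S_m$, the domain $\Omega$ converges to the region $\{s>0\}$ above a paraboloid. We compare it with balls which slide along $\partial\Omega$, first from inside and then from outside.

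**6.1 The Bessel representation.** For $V\in L^2(\mathbf R)$, let $\mathcal LV(p)=\int e^{-ps}V(s)\,ds$ for $p\in i\mathbf R$. Define $\gamma_V\in L^2(\mathbf R)$ by
$$\mathcal LV(p)=p^{-1}\,\mathcal L\gamma_V(1/p).\tag{16}$$
The map $V\mapsto\gamma_V$ is unitary and preserves $L^2(\mathbf R_+)$. On this subspace it is given by
$$V(s)=\int_0^\infty\gamma_V(\lambda)J_0(2\sqrt{\lambda s})\,d\lambda,$$
because $J_0(2\sqrt{\lambda s})$ has Laplace transform $p^{-1}e^{-\lambda/p}$. Multiplication of $\mathcal LV$ by $e^{-a/p}$ shifts $\gamma_V$ to the right by $a$.

For a function $V(X,s)$, we also take the Fourier transform in $X$ and write $\gamma_V(\eta,\lambda)$. The operator (5) is then multiplication by the indicator of $\{0<\lambda<\psi(\eta)\}$.

**Lemma 12.** *Let $\Omega$ be the ball with centre $re_n$ and radius $r$, or this ball with its centre removed. In the coordinates $X$ and $s'=Z-|X|^2/2r$, the operators $S_m\Pi_kS_m^{-1}$ converge strongly to multiplication of $\gamma_V$ by the indicator of $\{0<\lambda<a(\eta)\}$. Here, in the two cases respectively,*
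$$a(\eta)=|\eta|+\frac1{2r},\qquad a(\eta)=|\eta|+\frac1{2r}+\frac{(1-r|\eta|)_+^2}{2r}.\tag{17}$$

*Proof.* Use the polar coordinates $(\tau,\omega)$ of §2.2. Near the origin, the coordinates $(mr\omega',rm^2\tau)$ converge to $(X,s')$ in $C^1$ on compact sets of the rescaled space. In these coordinates $l(l+n-2)/(mr)^2\to|D_X|^2$ on test functions. So bounded continuous functions of $l/mr$ converge strongly to the same functions of $|D_X|$.

For $l=O(m)$, the list (9) gives
$$2\sum_j\lambda_j=ml+\tfrac12m^2+O(m)$$
for the ball. For the punctured ball there is an additional term $\frac12(m-l)_+^2$. Since each $\lambda_j$ is $O(m)$, for fixed $p\in i\mathbf R\setminus\{0\}$ we obtain
$$B_l(rm^2p)=\exp\Big(-\frac{2\sum_j\lambda_j}{rm^2p}+o(1)\Big)=e^{-a(\eta)/p}+o(1),\qquad|\eta|=\frac l{mr},$$
uniformly for bounded $\eta$. All these multipliers have modulus one. By dominated convergence in $p$, the operators $B$ and $B^*$ converge strongly to the shifts of $\lambda$ by $\pm a(\eta)$. Now use (6). $\square$

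**6.2 Sliding balls.** Fix $X_0\in\mathbf R^{n-1}$. Consider the ball of radius $r$ which is tangent to $\partial\Omega$, with the same inward normal, at the boundary point over $X_0/m$. After rescaling it converges to $\{s'>0\}$, where
$$s'=s-\tfrac12M(X-X_0),\qquad M:=r^{-1}I-A.$$
Translations are strongly continuous, so Lemma 12 applies to these balls too.

We only use radii for which $\pm M$ is positive definite. Let $\hat\varphi\in C_c^\infty(\mathbf R^{n-1})$ and $\gamma=\gamma_g\in C_c^\infty(\mathbf R_+)$, and put
$$\Psi(X,s)=\varphi(X)\,g\big(s-\tfrac12M(X)\big).$$
The Laplace transform of $\Psi$ in $s$ is $\varphi(X)e^{-pM(X)/2}\mathcal Lg(p)$. With $\nu=(n-1)/2$, the Fourier transform of $e^{-pM(X)/2}$ is a nonzero constant times $(\pm p)^{-\nu}e^{-M^{-1}(\eta)/2p}$. By (16),
$$\gamma_\Psi(\eta,\lambda)=c\int\hat\varphi(\eta_0)\,\big[(\pm\partial)^\nu\gamma\big]\big(\lambda-\tfrac12M^{-1}(\eta-\eta_0)\big)\,d\eta_0,\qquad c\neq0.$$
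Here $(\pm\partial)^\nu$ are the one-sided fractional derivatives. The value of $\partial^\nu\gamma$ at a point depends only on $\gamma$ to the left of it, and that of $(-\partial)^\nu\gamma$ only on $\gamma$ to the right.

Suppose that $V$ is orthogonal to all $X$-translates of $\Psi$, for all $\hat\varphi$ supported near a point $\eta_0$. Then the integrable function $\eta\mapsto\langle\gamma_V(\eta,\cdot),\gamma_\Psi(\eta,\cdot)\rangle$ has zero Fourier transform, and so vanishes almost everywhere. Letting $\hat\varphi$ tend to the Dirac mass at $\eta_0$, we get
$$\Big\langle\gamma_V(\eta,\cdot),\ \big[(\pm\partial)^\nu\gamma\big]\big(\cdot-\tfrac12M^{-1}(\eta-\eta_0)\big)\Big\rangle=0\quad\text{for a.e. }\eta.\tag{18}$$
Below, all auxiliary parameters and test functions may be taken from countable dense sets, so the exceptional null sets can be combined.

**Proposition 13.** *If $v_k\in L^2_k(\Omega)$ and $S_mv_k\to V$ weakly along a subsequence, then $\gamma_V(\eta,\lambda)=0$ for $\lambda>\psi(\eta)$.*

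*Proof.* Let $r<R$. Since $A\le R^{-1}I$, we have $M>0$. For each $X_0$ and all large $m$, the sliding ball lies in $\Omega$. Near the origin this follows from $M>0$, and elsewhere from compactness. Thus $v_k$ restricts to an element of $L^2_k$ of this ball.

Let $a'>1/2r$. By Lemma 12, $V$ is orthogonal to all translates of $\Psi$ whenever $\gamma\in C_c^\infty(a',\infty)$ and $\hat\varphi$ is supported near $0$. So (18) holds with $\eta_0=0$.

The functions $\partial^\nu\gamma$ are dense in $L^2(a',\infty)$. Indeed, their closed span is invariant under right shifts, and $w^\nu$ is an outer function on the right half-plane, so this follows from the Beurling–Lax theorem. Consequently $\gamma_V(\eta,\lambda)=0$ for
$$\lambda>\inf_{c>1/R}\tfrac12\big[c+(cI-A)^{-1}(\eta)\big].$$
This infimum equals $\psi(\eta)$. It is the Lagrange dual of the concave problem (4), with multiplier $\frac12(c-1/R)$ for the constraint $|\theta|^2\le1$. $\square$

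**6.3 Möbius transformations.** The orthogonal complement of $L^2_k(\Omega)$ in $L^2(\Omega)$ is $\Delta^kW^m_0(\Omega)$, where $W_0^m$ is the closure of $C_c^\infty$ in the Sobolev space of order $m$. It remains to prove the following.

**Proposition 14.** *If $u_k\in W_0^m(\Omega)$ and $S_m\Delta^ku_k\to V$ weakly along a subsequence, then $\gamma_V(\eta,\lambda)=0$ for $\lambda<\psi(\eta)$.*

We first show that $\Omega$ may be replaced by a Möbius image. Let
$$\Phi(x)=J(x)\,(x+|x|^2b),\qquad J(x)=(1+2b\cdot x+|b|^2|x|^2)^{-1},$$
where the pole $-b/|b|^2$ lies outside $\overline\Omega$. This map has conformal factor $J$, and satisfies $\Phi(0)=0$ and $\Phi'(0)=I$. It replaces $A$ by $A+2b_nI$ and $1/R$ by $1/R+2b_n$. Hence it replaces $\psi$ by $\psi+b_n$.

**Lemma 15.** *If Proposition 14 holds for $\Phi(\Omega)$, it holds for $\Omega$.*

*Proof.* We first express $V$ in terms of $u_k$. The function $\partial_n^mu_k$ is obtained from $\Delta^ku_k$ by the multiplier $(\xi_n/|\xi|)^m$. After rescaling, this becomes
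$$\big(1+|\eta|^2/(m^2\zeta^2)\big)^{-k},$$
where $\zeta$ is dual to $Z$. It tends boundedly to 1 almost everywhere. So $S_m\partial_n^mu_k\to V$ weakly as well.

Apply Taylor's formula along vertical segments starting on $\partial\Omega$. At the point $x=(X/m,1/(mp))$, where $p>0$, it gives
$$c_m\,x_n^{1-m}u_k(x)=\int\Big(1-\frac{pZ}m\Big)_+^{m-1}S_m\partial_n^mu_k(X,Z)\,dZ.$$
The integral starts at the rescaled boundary, and $c_m$ depends only on $m$ and $n$. It follows that
$$c_m\,x_n^{1-m}u_k(x)\to e^{-pA(X)/2}\,\mathcal LV(X,p)\tag{19}$$
weakly in $L^2_{\rm loc}(dX\,dp)$, with the Laplace transform taken in $s$.

Define $u_k'$ on $\Phi(\Omega)$ by $u_k'\circ\Phi=J^{m-n/2}u_k$. This is the Kelvin transform for $\Delta^m$ (see [1]). It preserves $\int\bar u\,\Delta^mu$ on test functions, so $\|\Delta^ku_k'\|=\|\Delta^ku_k\|$. Let $V'$ be a weak limit of $S_m\Delta^ku'_k$. We have
$$\Phi(x)_n^{1-m}\,u_k'(\Phi(x))=J^{1-n/2}\Big(1+\frac{b_n|x|^2}{x_n}\Big)^{1-m}x_n^{1-m}u_k(x),$$
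and $|x|^2/x_n=(p|X|^2+1/p)/m$. In the coordinates $(X,p)$, the map $\Phi$ tends to the identity in $C^1$ on compact sets. Applying (19) to both domains therefore yields
$$\mathcal LV'=e^{-b_n/p}\mathcal LV.$$
This holds for $p>0$, and hence on the right half-plane. So $\gamma_{V'}(\eta,\lambda)=\gamma_V(\eta,\lambda-b_n)$, which matches the change in $\psi$. $\square$

**6.4 The lower bound.**

*Proof of Proposition 14.* Take a closed ball which meets $\overline\Omega$ only at the origin, and place the pole of $\Phi$ in its interior. By Lemma 15, we may then assume that $\Omega$ lies in a ball with centre $r_0e_n$ and radius $r_0$.

Let $r>r_0$. Then $E:=-M=A-r^{-1}I$ is positive definite, and for large $m$ the sliding balls contain $\Omega$. So $\Delta^ku_k$ is orthogonal to $L^2_k$ of these balls. If $re_n\notin\overline\Omega$, the same is true for the punctured balls. Let $a$ be the corresponding function in (17).

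Fix $\eta_0$ and $a'<a(\eta_0)$. By Lemma 12, (18) holds for every $\gamma\in C_c^\infty(0,a')$. For $\eta\ne\eta_0$, put $\beta=\frac12E^{-1}(\eta-\eta_0)>0$.

Given $\chi\in C_c^\infty(0,a'-\beta)$, form the right-sided fractional integral $(-\partial)^{-\nu}[\chi(\cdot-\beta)]$. It is smooth and vanishes on a neighbourhood of $[a',\infty)$. Multiply it by a smooth function supported in $\mathbf R_+$ and equal to 1 on $[\beta,\infty)$. The result is a function $\gamma\in C_c^\infty(0,a')$ with
$$[(-\partial)^\nu\gamma](\lambda+\beta)=\chi(\lambda)\qquad\text{for }\lambda>0.$$
Since $\gamma_V$ vanishes for $\lambda<0$, (18) shows that $\gamma_V(\eta,\cdot)\perp\chi$. Therefore $\gamma_V(\eta,\lambda)=0$ for
$$\lambda<\sup_{\eta_0}\big[a(\eta_0)-\tfrac12E^{-1}(\eta-\eta_0)\big].\tag{20}$$
We evaluate this using $\sup_{\eta_0}[\eta_0\cdot\theta-\frac12E^{-1}(\eta-\eta_0)]=\eta\cdot\theta+\frac12E(\theta)$. There are two cases.

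*Case 1: $1/R$ is an eigenvalue of $A$.* Use unpunctured balls. Then $a(\eta_0)=\max_{|\theta|=1}\eta_0\cdot\theta+1/2r$, and the bound in (20) equals
$$\max_{|\theta|=1}\big[\eta\cdot\theta+\tfrac12A(\theta)\big].$$
The function maximized in (4) is affine along an eigenvector for $1/R$. So its maximum is attained on $|\theta|=1$, and the bound is $\psi(\eta)$.

*Case 2: $A<R^{-1}I$.* By maximality, the inscribed ball of radius $R$ touches $\partial\Omega$ at a second point $z^*$. In the initial reduction, choose as the pole the reflection of $z^*$ in the boundary of the exterior ball. Möbius maps preserve symmetry with respect to spheres, so $z^*$ becomes the centre $r_0e_n$.

The maximal inscribed ball now passes through $0$ and $r_0e_n$. Hence $r_0=2R$, and the outward normal at $z^*$ is $e_n$. Consequently $re_n\notin\overline\Omega$ for $r$ slightly larger than $2R$, and we may use punctured balls. For these, (17) can be written as
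$$a(\eta_0)=\max_{|\theta|\le1}\Big[\eta_0\cdot\theta+\frac1r-\frac{|\theta|^2}{2r}\Big].$$
The bound in (20) therefore equals
$$\max_{|\theta|\le1}\Big[\eta\cdot\theta+\frac{A(\theta)}2+\frac{1-|\theta|^2}r\Big].$$
This tends to $\psi(\eta)$ as $r\searrow2R$. $\square$

*Proof of Theorem 2.* For $W\in L^2(\mathbf R^n)$, decompose orthogonally
$$\mathbf 1_\Omega S_m^{-1}W=v_k+\Delta^ku_k,\qquad v_k\in L^2_k(\Omega),\quad u_k\in W_0^m(\Omega).$$
Any pair of weak limits of $S_mv_k$ and $S_m\Delta^ku_k$ is supported in $s\ge0$ and has sum $\mathbf 1_{s>0}W$. By Propositions 13 and 14, the first limit lies in the range of the projection (5), and the second lies in its kernel. So $S_m\Pi_kS_m^{-1}$ converges weakly to (5). Weak convergence of orthogonal projections to an orthogonal projection is automatically strong. $\square$

## 7. CONCLUDING REMARKS

**7.1 Berezin transforms and Toeplitz operators.** Put
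$$\mathcal B_kf(x)=\frac1{H_k(x,x)}\int_\Omega f(y)\,|H_k(x,y)|^2\,dy,\qquad T_f=\Pi_kf\,\Pi_k.$$

**Corollary 16.** *Let $\Omega$ be any bounded open set, and let $k\to\infty$.*

(i) *For bounded continuous $f$, we have $\mathcal B_kf\to f$ locally uniformly.*

(ii) *The Bergman metrics satisfy, locally uniformly,*
$$m^{-2}\,\partial_{x_i}\partial_{y_j}\log H_k(x,y)\big|_{y=x}\to\frac1{|\Sigma_x|}\int_{\Sigma_x}\xi_i\xi_j\,d\xi.$$

(iii) *For real $f\in C_c(\Omega)$ and $F\in C^1(\mathbf R)$ with $F(0)=0$,*
$$m^{-n}\operatorname{Tr}F(T_f)\to\int_\Omega F(f(x))\,\mu(x)\,dx.$$

*Proof.* We have $\int|P_x(0,Y)|^2dY=P_x(0,0)>0$. So by Theorem 1, the probability densities $|H_k(x,y)|^2/H_k(x,x)$ converge after rescaling to a probability density. This gives (i). Part (ii) follows by differentiating (2), since $\Sigma_x=-\Sigma_x$.

For (iii), part (i) and (3) give
$$\|(I-\Pi_k)f\,\Pi_k\|_{HS}^2=\int f\,(f-\mathcal B_kf)\,H_k(x,x)\,dx=o(m^n).$$
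Thus $T_fT_g-T_{fg}$ has trace norm $o(m^n)$ for real $f,g\in C_c(\Omega)$. Together with (3), this proves (iii) for polynomials. Since $T_f$ has trace norm $O(m^n)$, the general case follows by approximating $F(t)/t$ uniformly by polynomials. $\square$

**7.2 Nonlocality at the boundary.** Let $n=2$, let $\kappa$ be the curvature at the boundary point, and put $\delta=1/R-\kappa\ge0$. Then (4) becomes
$$\psi(\eta)=\begin{cases}\dfrac1{2R}+\dfrac{\eta^2}{2\delta},&|\eta|<\delta,\\[2mm]|\eta|+\dfrac\kappa2,&|\eta|\ge\delta.\end{cases}$$
So tangential frequencies above $\delta m$ see only the curvature, as the symbolic calculus would suggest. Frequencies below this threshold also see the far side of the domain.

**7.3 Open problems.** Our results give only the leading terms. We have no rate of convergence in (3), and we have not proved pointwise convergence of the kernels in Theorem 2. Nor do we treat high powers of a general weight at fixed order, which is the form of the question in [7], §7.6. It would be interesting to let the weight and the order grow together, and to find the set which then replaces $\Sigma_x$. Finally, the Möbius covariance used in §6.3 holds for powers of the Dirac operator as well, and one may expect similar theorems for polymonogenic functions (cf. [6]).
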